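# A short proof of the Barthe–Roberto criterion for modified logarithmic Sobolev inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page, self-contained proof of the main theorem of Barthe and Roberto's *Modified logarithmic Sobolev inequalities on ℝ*, with smaller constants and fewer hypotheses. The idea is to apply the subadditivity of entropy to the layer-cake decomposition of $f^2$. We also give short proofs of their converse statements. When the same measure appears on both sides of the inequality, we show that their condition is necessary with no regularity assumption on the density.

## 1. Introduction

### Notation

Let $\mu$ be a probability measure on $\mathbb R$ with median $m$, and let $d\nu=n(y)\,dy$ with $0\le n<\infty$. A *Young function* is here an even convex function $\Phi:\mathbb R\to[0,\infty)$ that vanishes only at $0$. Put

$$\operatorname{Ent}(g)=\int g\log\frac{g}{\int g\,d\mu}\,d\mu,\qquad \mathcal E_\Phi(f)=\int\Phi\Big(\frac{f'}f\Big)f^2\,d\nu .$$

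The integrands are $0$ where $g=0$ and $f=0$, respectively. The *modification* of $\Phi$ is $H(s)=s^2$ for $|s|\le1$ and $H(s)=\Phi(s)/\Phi(1)$ for $|s|>1$. Let $C_P,\kappa\in[0,\infty]$ be the best constants such that all locally Lipschitz $f$ satisfy

$$\operatorname{Var}_\mu(f)\le C_P\int f'^2\,d\nu,\qquad \operatorname{Ent}(f^2)\le\kappa\,\mathcal E_H(f).$$

The second inequality is the modified logarithmic Sobolev inequality.

For $x\ne m$, let $I_x$ be the interval between $m$ and $x$. Let $T(x)=\mu([x,\infty))$ if $x>m$, and $T(x)=\mu((-\infty,x])$ if $x<m$. Thus $T\le\frac12$. Put

$$\eta(p)=p\log(1/p),\qquad w(x)=\eta(T(x)).$$

Let $\psi(r)=\inf\{s\ge0:\Phi'_+(s)\ge r\}$ be the left inverse of the right derivative of $\Phi$, and put

$$N(x)=\inf\Big\{\delta>0:\int_{I_x}\psi\Big(\frac1{\delta n}\Big)dy\le\frac12\Big\},\qquad C_\Phi=\sup_{x\ne m}w(x)N(x).$$

We use the conventions $\inf\emptyset=\psi(\infty)=\infty$ and $0\cdot\infty=0$. In the notation of [1], $C_\Phi=\max(C_-(\Phi),C_+(\Phi))$. Statement numbers in [1] refer to its arXiv version. The growth condition used there is that, for some $\theta\ge2$,

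$$\Phi(s)/s^2\ \text{ is non-decreasing and }\ \Phi(s)/s^\theta\ \text{ is non-increasing on }(0,\infty).\tag{G}$$

### Known results

The main theorem of [1] is the following.

**Theorem 1** (Barthe–Roberto [1, Theorem 20]). *If $\Phi$ is strictly convex and satisfies* (G), *then*

$$\kappa\le 235\,C_P+16\,\theta\,\Phi(1)\,C_\Phi .$$

It extends the Bobkov–Götze criterion [6] for the classical logarithmic Sobolev inequality, and it recovers results of Gentil, Guillin and Miclo [8, 9]. Barthe and Roberto also prove converses under regularity assumptions on $n$ [1, Theorems 10 and 26]. The criterion is recalled, with a converse that is still conditional, in [5, §5].

The proof in [1] is the only one I know. It follows a method of Miclo and Roberto (see [3, §5.5]). One builds a piecewise monotone majorant of $f$, controls the error by Muckenhoupt's and Miclo's Hardy-type criteria, and treats the majorant by a dyadic decomposition and Markov's inequality. One then solves a variational problem and estimates its value [1, Lemma 17 and Proposition 18].

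The shorter route available for $\Phi(s)=s^2$ [2, 6] uses the invariance of the energy under $f\mapsto f+c$, which fails for $\mathcal E_H$. Isoperimetric and transport methods [4, 10] give different sufficient conditions.

### What is new

Call $g$ *admissible for $x$* if it is bounded, measurable and non-negative on $I_x$, with $\int_{I_x}g\,dy\ge1$. Define

$$\operatorname{cap}_\Phi(x)=\inf_{g\text{ admissible}}\int_{I_x}\Phi(g)\,d\nu<\infty,\qquad B_\Phi=\sup_{x\ne m}\frac{w(x)}{\operatorname{cap}_\Phi(x)},$$

with $0/0=0$. This capacity is essentially the quantity $\beta_x(1)$ of [1]. We never need to compute it.

**Theorem 2.** *Let $\Phi$ be any Young function. Then $B_\Phi\le2C_\Phi$. If $C_P$ and $B_\Phi$ are finite, every locally Lipschitz $f$ satisfies*

$$\operatorname{Ent}(f^2)\le13\,C_P\int f'^2\,d\nu+7\,B_\Phi\,\mathcal E_\Phi(f).\tag{1}$$

If $\Phi(s)/s^2$ is non-decreasing, then $H(s)=\max(s^2,\Phi(s)/\Phi(1))$. Theorem 2 then gives

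$$\kappa\le13\,C_P+7\,\Phi(1)B_\Phi\le13\,C_P+14\,\Phi(1)\,C_\Phi.\tag{2}$$

This contains Theorem 1, and it needs neither strict convexity nor the exponent $\theta$.

Section 2 is the whole proof. It uses no Hardy inequality, monotone majorant, dyadic decomposition or extremal function. Sections 3 and 4 are complements. They recover the converses and explicit criteria of [1], and remove the regularity assumption from the converse when $\nu=\mu$.

The ingredients are classical. Treating moderate values of $f$ by the Poincaré inequality is part of the Miclo–Roberto method. Combining duality with the layer-cake formula is standard for $L^1$ Sobolev inequalities [7, 12]. Testing a capacity on a truncation of the function is Maz'ya's idea [11].

## 2. Proof of Theorem 2

We use the entropy inequality: for bounded $g\ge0$ and $h$ bounded above,

$$\int e^h\,d\mu\le1\quad\Longrightarrow\quad\int gh\,d\mu\le\operatorname{Ent}(g).\tag{3}$$

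To prove it, put $a=\int g\,d\mu$ and integrate $g\log(ae^h/g)\le ae^h-g$.

We may assume $\int f'^2d\nu<\infty$, so that $f\in L^2(\mu)$. Replacing $f$ by $f_k=\min(k,\max(|f|,1/k))$ does not increase the right side of (1), and $\operatorname{Ent}(f^2)\le\liminf\operatorname{Ent}(f_k^2)$ by Fatou's lemma. By homogeneity we may therefore assume that

$$f=e^u,\qquad u\text{ is bounded and locally Lipschitz},\qquad u(m)=0.$$

**Step 1: split the entropy.** Let $F=\min(f,e)$ and $A_t^\pm=\{y:\pm(y-m)>0,\ u(y)>t\}$. Then

$$f^2=F^2+\int_1^\infty2e^{2t}\big(\mathbf 1_{A_t^+}+\mathbf 1_{A_t^-}\big)\,dt .$$

Multiply by the bounded function $h=\log(f^2/\int f^2d\mu)$, integrate against $\mu$, and apply (3) to each piece. Since $\operatorname{Ent}(\mathbf 1_A)=\eta(\mu(A))$, we get

$$\operatorname{Ent}(f^2)\le\operatorname{Ent}(F^2)+\int_1^\infty2e^{2t}\big[\eta(\mu(A_t^+))+\eta(\mu(A_t^-))\big]\,dt.\tag{4}$$

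**Step 2: the bounded part.** Use $-a\log a\le1-a$ with $a=\int F^2d\mu$, and then $\log F\le F-1$:

$$\operatorname{Ent}(F^2)\le\int(2F^2\log F-F^2+1)\,d\mu\le\int(2F+1)(F-1)^2\,d\mu\le(2e+1)\int(f-1)^2\,d\mu .$$

Each of the two functions $v=(f-1)\mathbf 1_{\{\pm(y-m)>0\}}$ is locally Lipschitz and vanishes on a set of measure at least $\frac12$. By Cauchy–Schwarz, $(\int v\,d\mu)^2\le\frac12\int v^2d\mu$, that is, $\int v^2d\mu\le2\operatorname{Var}_\mu(v)$. Applying the Poincaré inequality to both functions and adding gives

$$\operatorname{Ent}(F^2)\le2(2e+1)\,C_P\int f'^2\,d\nu\le13\,C_P\int f'^2\,d\nu .$$

**Step 3: the level sets.** The function $\eta$ increases up to $1/e$ and then decreases. Hence

$$\eta(p)\le c\,\eta(p')\quad\text{for }0\le p\le p'\le\tfrac12,\qquad\text{where } c=\frac{\eta(1/e)}{\eta(1/2)}<1.07 .$$

Let $t>1$. If $A_t^+$ is non-empty, put $x=\inf A_t^+$. Then $x>m$, $u(x)=t$ and $\mu(A_t^+)\le T(x)$. The truncation $\min(t,\max(u,t-1))$ rises by $1$ between $m$ and $x$. So the modulus of its derivative, $|u'|\mathbf 1_{\{t-1<u<t\}}$, is admissible for $x$, and

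$$\eta(\mu(A_t^+))\le c\,w(x)\le c\,B_\Phi\int_m^\infty\Phi(u')\,\mathbf 1_{\{t-1<u<t\}}\,d\nu .$$

The resulting bound is trivial if $A_t^+$ is empty, and the symmetric bound holds for $A_t^-$. By Tonelli's theorem, the integral in (4) is at most

$$c\,B_\Phi\int\Phi(u')\Big(\int_u^{u+1}2e^{2t}\,dt\Big)d\nu=c\,(e^2-1)\,B_\Phi\,\mathcal E_\Phi(f)\le7\,B_\Phi\,\mathcal E_\Phi(f).$$

This proves (1).

**Step 4: $B_\Phi\le2C_\Phi$.** Since $\Phi\ge0$ has slope at least $r$ to the right of $\psi(r)$,

$$s\le\psi(r)+\Phi(s)/r\qquad(s\ge0,\ r>0).$$

Suppose $\int_{I_x}\psi(1/(\delta n))\,dy\le\frac12$, so in particular $n>0$ a.e. on $I_x$. For admissible $g$, take $s=g$ and $r=1/(\delta n)$, and integrate over $I_x$:

$$1\le\tfrac12+\delta\int_{I_x}\Phi(g)\,d\nu .$$

Hence $1/\operatorname{cap}_\Phi(x)\le2N(x)$, and so $B_\Phi\le 2C_\Phi$. This completes the proof of Theorem 2, and of Theorem 1. ∎

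**Two other forms of the criterion.** Both follow at once from the first inequality in (2).

* If $\Phi(s)=|s|^q$ with $q\ge 2$, Hölder's inequality gives
$$B_\Phi\le B_q:=\sup_{x\neq m}w(x)\Big(\int_{I_x}n^{-1/(q-1)}dy\Big)^{q-1}.$$
Thus $\kappa\le13C_P+7B_q$. The bound in [1, Theorem 10] is $235C_P+2^{q+1}B_q$.

* In [1, Proposition 3], the capacity is replaced by the infimum $\alpha_x$ of $\int_{I_x}\Phi(f'/f)f^2d\nu$ over monotone $f$ with $f(m)=1$ and $f(x)=2$. Take an admissible $g$ of integral $1$, and let $f(y)=1+|\int_m^yg|$. Since $\Phi(s)/s^2$ is non-decreasing, $\Phi(g/f)f^2\le\Phi(g)$. So $\alpha_x\le\operatorname{cap}_\Phi(x)$, and that proposition holds with $13$ and $7$ in place of $235$ and $8$.

## 3. The converse

**Theorem 3.** *Assume* (G).

*(a) For all $\mu$ and $\nu$,*

$$\max\Big(2C_P,\ \tfrac34(2/\theta)^\theta B_H\Big)\le\kappa\le13\,C_P+7\,B_H .$$

*(b) If $\nu=\mu$ and $\kappa<\infty$, then, with $a=\min(1,(3\kappa)^{-1/2})$,*

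$$2^{1-\theta}C_\Phi\le B_\Phi\le(\theta/2)^\theta/\Phi(a).$$

*Consequently, when $\nu=\mu$, the constant $\kappa$ is finite if and only if $C_P$ and $C_\Phi$ are finite.*

**Proof.** (a) The function $H$ is a Young function satisfying (G). The upper bound is (1) applied to $H$.

The bound $\kappa\ge2C_P$ is the usual linearization. For bounded Lipschitz $v$ and small $\varepsilon$,

$$\operatorname{Ent}((1+\varepsilon v)^2)=2\varepsilon^2\operatorname{Var}_\mu(v)+o(\varepsilon^2),\qquad\mathcal E_H(1+\varepsilon v)=\varepsilon^2\int v'^2\,d\nu .$$

For general $v$, extend $v|_{[-k,k]}$ by constants and apply Fatou's lemma to $\operatorname{Var}_\mu(v)=\frac12\iint(v(y)-v(z))^2d\mu\,d\mu$.

By symmetry, fix $x>m$ with $T(x)>0$. Suppose $0\le f\le1$, with $f=0$ on $(-\infty,m]$ and $f=1$ on $[x,\infty)$. Then

$$\operatorname{Ent}(f^2)\ge(\log2)\int f^2\,d\mu\qquad\text{and}\qquad\operatorname{Ent}(f^2)\ge\tfrac34\,w(x).\tag{5}$$

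Indeed, as in [2], apply (3) with $h=-\infty$ on $(-\infty,m]$. On $(m,\infty)$, take $h=\log2$ for the first bound and $h=\log(1+\frac1{2T(x)})\mathbf 1_{[x,\infty)}$ for the second. The second also uses $1+z/2\ge4(z/6)^{3/4}\ge z^{3/4}$, which follows from the AM–GM inequality.

Let $g$ be admissible for $x$. We may normalize it to have integral $1$ and extend it by zero. Put $G(y)=\int_{-\infty}^yg$ and $f=G^{\theta/2}$. (This change of function is used for another purpose in [4, §2.2].) Then $f$ is Lipschitz and satisfies (5). Since $\theta/(2G)\ge1$, condition (G) gives, for $\Psi=\Phi$ and for $\Psi=H$,

$$\mathcal E_\Psi(f)=\int_{\{G>0\}}\Psi\Big(\frac{\theta g}{2G}\Big)G^\theta\,d\nu\le(\theta/2)^\theta\int_{I_x}\Psi(g)\,d\nu.\tag{6}$$

Taking $\Psi=H$ and optimizing over $g$ yields $\frac34w(x)\le\kappa(\theta/2)^\theta\operatorname{cap}_H(x)$. This proves (a).

(b) Considering $|s|\le a$ and $|s|>a$ separately shows that $H(s)\le a^2+a^2\Phi(s)/\Phi(a)$. Since $\nu=\mu$ and $\kappa a^2\le\frac13$, the same function $f$ satisfies

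$$\operatorname{Ent}(f^2)\le\frac13\int f^2\,d\mu+\frac{\mathcal E_\Phi(f)}{3\Phi(a)} .$$

By (5), the first term on the right is at most $\frac12\operatorname{Ent}(f^2)$, so it can be absorbed. Using (5) and (6) again,

$$\tfrac34\,w(x)\le\frac{2(\theta/2)^\theta}{3\Phi(a)}\operatorname{cap}_\Phi(x),$$

which gives the bound on $B_\Phi$.

Finally, let $0<\delta<N(x)$. By monotone convergence and scaling, there is a bounded $g$ with $0\le g\le\psi(1/(\delta n))$ and $\int_{I_x}g\,dy=\frac12$. Since $\Phi'_+<r$ on $[0,\psi(r))$, we have $n\Phi(g)\le g/\delta$. Therefore

$$\operatorname{cap}_\Phi(x)\le\int_{I_x}\Phi(2g)\,d\nu\le2^{\theta-1}/\delta .$$

Letting $\delta\uparrow N(x)$ gives $C_\Phi\le2^{\theta-1}B_\Phi$. ∎

**The hypothesis $\nu=\mu$ cannot be dropped in (b).** Take $\Phi(s)=|s|^q$ with $q>2$, $n=1$, $m=0$ and $T(x)=\frac12(1+|x|)^{1-q}$. Cauchy–Schwarz gives $C_P\le\int|y|\,d\mu<\infty$ and $\operatorname{cap}_H(x)\ge1/|x|$, so $\kappa<\infty$ by (a). However, $\operatorname{cap}_\Phi(x)=|x|^{1-q}$, so $B_\Phi=C_\Phi=\infty$.

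**The two-measure lower bound in [1, Theorem 10].** For completeness we derive it from (5), using the test function of [1]. Let $\Phi(s)=|s|^q$ with $q\ge 2$, and $\rho=n^{-1/(q-1)}$. The hypothesis there is that $(q-1)\rho(y)\ge\varepsilon\int_{I_y}\rho$ for all $y\ne m$.

For $x>m$ put

$$g=\min\big(\rho,\,ke^{\varepsilon(y-m)/(q-1)}\big)\mathbf 1_{I_x},\qquad G(y)=\int_{-\infty}^yg,\qquad f=(G/G(x))^{q-1}.$$

On $(m,x)$ we have $f'/f=(q-1)g/G\ge\varepsilon$ and $ng^q\le g$. Hence

$$\min(1,\varepsilon^{q-2})\,\mathcal E_H(f)\le\mathcal E_\Phi(f)\le\frac{(q-1)^q}{G(x)^{2q-2}}\int_{I_x}g\,G^{q-2}dy=\frac{(q-1)^{q-1}}{G(x)^{q-1}} .$$

Apply (5), let $k\to\infty$, and argue symmetrically for $x<m$. This gives $\kappa\ge\frac34\min(1,\varepsilon^{q-2})(q-1)^{1-q}B_q$.

## 4. Smooth potentials

The next statement contains Theorems 12, 22 and 26 of [1]. It needs none of their smoothness or supermultiplicativity assumptions on $\Phi$.

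**Corollary 4.** *Assume* (G), *and let $\nu=\mu=e^{-V}dy$. Suppose that $V$ is $C^2$ near $+\infty$ and that, as $x\to+\infty$,*

$$\liminf V'>0,\qquad-1<\liminf\frac{V''}{V'^2}\le\limsup\frac{V''}{V'^2}<\frac1\theta .$$

*(a) If $\kappa<\infty$, then $\limsup_{x\to+\infty}V/\Phi(V')<\infty$.*

*(b) Suppose also that $V$ is locally bounded and that $x\mapsto V(-x)$ satisfies the same hypotheses. If $\limsup_{|x|\to\infty}V/\Phi(V')<\infty$, then $\kappa<\infty$.*

**Proof.** The symbols $\asymp$ and $\gtrsim$ hide positive constants that depend only on $V$ and $\Phi$. Choose $x_0>m$ and $\varepsilon>0$ such that $V'\ge\varepsilon$ and $-1+\varepsilon\le V''/V'^2\le1/\theta$ on $[x_0,\infty)$.

For $x_0\le y\le x$, write $D=V(x)-V(y)\ge0$. Integrating $-V'\le(\log V')'\le V'/\theta$ gives

$$e^{-D/\theta}\le V'(y)/V'(x)\le e^{D}.\tag{7}$$

Also $(-e^{-V}/V')'=(1+V''/V'^2)e^{-V}\asymp e^{-V}$, so $T\asymp e^{-V}/V'$ on $[x_0,\infty)$. By (7), $\log\varepsilon\le\log V'\le V/\theta+O(1)$. Hence $w\asymp Ve^{-V}/V'$ near $+\infty$.

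Put $\varphi(s)=\Phi(s)/s$ and $L=e^{-V}\varphi(V')$. Near $+\infty$ we then have

$$w/L\asymp V/\Phi(V').\tag{8}$$

Note that $\varphi$ is non-decreasing and $\varphi(s)/s^{\theta-1}$ is non-increasing. So (7) gives

$$L(x)\le L(y)\le e^{\theta D}L(x).\tag{9}$$

(a) For large $x$, the function $g=V'\mathbf 1_{\{y\in[x_0,x]:\,D<1\}}$ has integral $1$. By (9),

$$\operatorname{cap}_\Phi(x)\le\int gL\,dy\le e^\theta L(x).$$

Theorem 3(b) and (8) give the claim.

(b) Fix $x>x_0$ and let $b=1/(\theta(\theta-1))$. Define

$$p(y)=\frac1{4(x_0-m)}\ \text{ on }[m,x_0),\qquad p(y)=\frac b4\,V'(y)\,e^{-bD}\ \text{ on }[x_0,x].$$

Then $\int_{I_x}p\,dy\le\frac12$. On $[x_0,x]$, (7) gives $p\ge\frac b4e^{-D/(\theta-1)}V'(x)$, and therefore $e^{-V}\varphi(p)\ge(b/4)^{\theta-1}L(x)$. On $[m,x_0)$ we also have $e^{-V}\varphi(p)\gtrsim L(x)$, because $V$ is bounded there and $L(x)\le L(x_0)$.

Every admissible $g$ satisfies $\Phi(g)\ge\varphi(p)(g-p)_+$. Hence

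$$\int_{I_x}\Phi(g)\,d\mu\gtrsim L(x)\int_{I_x}(g-p)_+\,dy\ge\tfrac12L(x).$$

By (8), $w/\operatorname{cap}_\Phi$ is bounded near $+\infty$. It is then bounded on $(m,\infty)$, since $w\le1/e$ and $\operatorname{cap}_\Phi$ is positive and non-increasing there. By symmetry, $B_\Phi<\infty$.

Finally, $T\le Ke^{-V}$ on $\mathbb R\setminus\{m\}$ for some constant $K$, by the estimate of $T$ above and the local boundedness of $V$. For bounded Lipschitz $v$ with $v(m)=0$, Fubini's theorem and Cauchy–Schwarz give

$$\int v^2\,d\mu\le2\int|vv'|\,T\,dy\le2K\,\|v\|_{L^2(\mu)}\|v'\|_{L^2(\mu)} .$$

With the approximation used in Theorem 3(a), this gives $C_P\le4K^2$. So $\kappa<\infty$ by (2). ∎
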